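\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ball}{\mathcal{B}_{\mathrm{Th}^{*}}}

\begin{document}
\title[Virtual Euler classes on graph manifolds]{A short proof of the virtual
realization of Euler classes on graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xie's theorem that, on a closed aspherical graph
manifold, each rational point of the dual Thurston unit ball pulls back to the
real Euler class of a taut foliation on a finite cover. The foliation is the
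kernel of an explicit smooth $1$-form. No laminations, sutured manifolds or
relative Euler classes are needed.
\end{abstract}

\maketitle

\section{Introduction}

Thurston showed that a taut foliation on a closed oriented irreducible
$3$-manifold $Y$ has its real Euler class in the dual Thurston unit ball
$\Ball(Y)\subset H^{2}(Y;\R)$ \cite{Th86}. His conjectured converse for even
classes of norm one fails, by work of Yazdi and Gabai--Yazdi \cite{Yaz,GY}. Yazdi
asks whether it holds for hyperbolic manifolds after passing to finite covers
\cite[Question 9.4]{Yaz}, and Liu gives a criterion under which it does
\cite{Liu}.

Xie extends this question to all rational points of the ball, interior points
included \cite[Conjecture 1.2]{Xie}, and answers it for graph manifolds
\cite[Theorem 1.3]{Xie}. We give a simpler proof of that theorem. It also improves
the regularity of the foliation from $C^{\infty,0}$ to $C^{\infty}$.

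\begin{Thm}\label{main}
Let $Y$ be a closed oriented aspherical graph manifold, and let $w$ be a rational
point of $\Ball(Y)$. Then there are a finite cover $\pi\colon\tilde Y\to Y$ and a
cooriented $C^{\infty}$ taut foliation $\F$ on $\tilde Y$ with $e(\F)=\pi^{*}w$ in
$H^{2}(\tilde Y;\R)$.
\end{Thm}

As in \cite{Xie}, an integral version follows.

\begin{Cor}
If moreover $w$ is the real image of $w_{0}\in H^{2}(Y;\Z)$, then one can arrange
that $e(\F)=\pi^{*}w_{0}$ in $H^{2}(\tilde Y;\Z)$. In particular, some finite
cover of $Y$ carries a smooth taut foliation whose integral Euler class is zero.
\end{Cor}

\begin{proof}
In Theorem \ref{main}, the class $e(\F)-\pi^{*}w_{0}$ is torsion. It is therefore
the Bockstein of a homomorphism $\pi_{1}(\tilde Y)\to\Q/\Z$. The kernel of this
homomorphism defines a finite cover on which the class vanishes, and $\F$ lifts to
a taut foliation there.
\end{proof}

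Xie's proof, the only earlier one we know, takes products of surface laminations
with a circle. It fills the complementary sutured solid tori and torus shells with
stacks of saddles, computes their relative Euler classes, and clears denominators
with a characteristic cover. That construction also leads to a list of all Euler
classes of taut foliations on certain graph manifolds \cite[Theorem 5.2]{Xie}. We
neither use nor reprove this list. Theorem \ref{main} allows both covers and torus
leaves, and we exploit these two freedoms.

\subsection*{Outline of the proof}
After a standard passage to a cover, $Y$ is a union of blocks
$\Sigma_{i}\times\Sone$ with fibers $l_{i}$, and
\[
w=\sum_{i}a_{i}\,\chi(\Sigma_{i})\,PD[l_{i}],\qquad a_{i}\in\Q\cap[-1,1].
\]
Foliate each block by copies of $\Sigma_{i}$, and spin the leaves so that the
boundary tori become leaves. Then nothing has to be matched between neighboring
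blocks. Each block may be cooriented upwards or downwards, and contributes
$\pm\chi(\Sigma_{i})PD[l_{i}]$ to the Euler class accordingly. To obtain the
coefficient $a_{i}$, take a cyclic cover in which each block unwraps to a necklace
of $d$ blocks, and choose $d$ signs with average $a_{i}$. The same cover lets us
coorient the torus leaves so that the foliation is taut.

Several ingredients are borrowed. Spinning along a torus is classical
\cite[Example 4.9]{Cal}, and our $1$-form is the one in \cite[\S 2]{Bow}. The
relation between tautness and the coorientations of torus leaves is studied in
\cite{CG}. Building the Euler class from independent signed multiples of fibers is
the idea of \cite{Xie}. Averaging Euler classes by stacking differently foliated
pieces in a cyclic cover is Liu's medley construction \cite[\S 4]{Liu}. Liu
identifies the resulting class with a pullback by bounding the Betti numbers of
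the covers. We need no such bound, because all fibers in one necklace are
homologous.

\subsection*{Organization}
Section \ref{pre} collects known facts. Two of them, Lemmas \ref{cover} and
\ref{ball}, also appear in \cite{Xie}, and we prove both. Section \ref{spin}
constructs the foliations, and Section \ref{final} proves Theorem \ref{main}.

\subsection*{Convention}
We write $\Sone=\R/\Z$ and $\T=\R^{2}/\Z^{2}$. Closed $3$-manifolds are smooth,
connected and oriented, and $PD$ denotes Poincar\'e duality.

\section{Preliminaries}\label{pre}

\subsection{The Thurston norm}
For $\alpha\in H_{2}(Y;\Z)$, the norm $\|\alpha\|_{\mathrm{Th}}$ is the minimum of
$\sum_{k}\max\{0,-\chi(S_{k})\}$ over embedded closed oriented surfaces
representing $\alpha$, where the $S_{k}$ are the components. It extends to a
seminorm on $H_{2}(Y;\R)$ \cite{Th86}, and
\[
\Ball(Y)=\{w\in H^{2}(Y;\R) : |w(\alpha)|\le\|\alpha\|_{\mathrm{Th}}
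\text{ for all }\alpha\in H_{2}(Y;\R)\}.
\]
By \cite[Corollary 6.18]{Gab}, the norm does not change if singular surfaces are
allowed in place of embedded ones. For a finite cover $\pi\colon\tilde Y\to Y$
this gives $\|\pi_{*}\beta\|_{\mathrm{Th}}\le\|\beta\|_{\mathrm{Th}}$, and hence
\begin{equation}\label{pullback}
\pi^{*}\Ball(Y)\subset\Ball(\tilde Y).
\end{equation}

\subsection{Graph manifolds}
As in \cite{Xie}, a closed irreducible $3$-manifold is a \emph{graph manifold} if
it is a $\mathrm{Sol}$ manifold or all its JSJ pieces are Seifert fibered. Closed
Seifert manifolds are included.

\subsubsection{Block decompositions}

\begin{Def}
A \emph{block decomposition} of a closed $3$-manifold $Y$ is a nonempty finite
family $\mathcal{T}$ of disjoint tori that cuts $Y$ into products
$B_{j}=\Sigma_{j}\times\Sone$, called \emph{blocks}. Each \emph{base} $\Sigma_{j}$
is a compact connected oriented surface with $\chi_{j}:=\chi(\Sigma_{j})\le0$, and
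the product orientation is that of $Y$. We write $\theta_{j}$ for the circle
coordinate of $B_{j}$, and $l_{j}$ for an oriented fiber.
\end{Def}

A block may be adjacent to itself, and $\mathcal{T}$ need not be minimal. Every
diffeomorphism of $\T$ is isotopic to a linear one, so we may take the gluing maps
to be linear. Thus the tori of $\mathcal{T}$ have disjoint \emph{collars}
$\T\times[-1,1]$, with last coordinate $t$, of the following form. Each half of a
collar is a product $A\times\Sone\subset B_{j}$, where $A\subset\Sigma_{j}$ is an
annulus with coordinates $(\varphi,t)$, and $(\varphi,\theta_{j})$ are linear
coordinates on $\T$.

The next lemma is standard; see \cite[Lemma 2.1]{KL} for the non-geometric case.
We recall the gluing argument, which goes back to Hempel \cite{Hem}. The facts
about geometric manifolds and $2$-orbifolds used in it are in \cite{Sco}.

\begin{Lem}\label{cover}
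A closed aspherical graph manifold $Y$ has a finite cover with a block
decomposition in which either every base has positive genus, or there is a single
block and its base is an annulus.
\end{Lem}

\begin{proof}
A $\mathrm{Sol}$ or aspherical Seifert manifold is finitely covered by a torus
bundle, or by a circle bundle over a closed orientable surface of genus at least
$2$. Cut the former along a fiber, and the latter along the torus over a
nonseparating curve.

Otherwise, fix a large integer $m$. We cover each JSJ piece $N$ by a product
$\Sigma\times\Sone$, with $\Sigma$ an annulus or of positive genus, so that every
torus over a boundary torus $T$ corresponds to the subgroup $m\pi_{1}(T)$. If the
base orbifold of $N$ has Euler characteristic zero, then $\T\times[0,1]$ covers
$N$, homeomorphically on each boundary torus. Take the further cover given by
$m\Z^{2}$.

If the Euler characteristic is negative, cap each boundary circle of the base with
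a disk having a cone point of order $m$. The resulting orbifold is hyperbolic, so
it is covered by a closed orientable surface $F$ of genus at least $2$. Pull $N$
back to the preimage $\Sigma\subset F$ of its base. This gives a cover
$\Sigma\times\Sone\to N$ with boundary subgroups $\langle ms,h\rangle$, where
$s,h$ is a basis of $\pi_{1}(T)$ and $h$ is the fiber. Over the $k$th boundary
circle $\partial_{k}$ of $\Sigma$, the lift of $\pm ms$ has homology class
$\partial_{k}+e_{k}h$ with $e_{k}\in\Z$. Replacing $F$ by an $m$-fold cover
multiplies $\sum e_{k}$ by $m$, so we may assume that $m$ divides $\sum e_{k}$.
Then there is a homomorphism $H_{1}(\Sigma\times\Sone)\to\Z/m$ with $h\mapsto1$
and $\partial_{k}\mapsto-e_{k}$. The associated cover is again a product over
$\Sigma$, and its boundary subgroups are $\langle ms,mh\rangle$, as required.

Take enough copies of these covers that all pieces are covered with the same total
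degree $D$. Over each side of a JSJ torus lie $D/m^{2}$ tori, all isomorphic as
covers. Glue them in pairs and take a component. Finally, absorb blocks with
annular base into their neighbors, until none is left or only one block remains.
\end{proof}

\subsubsection{The dual unit ball}
We need only the easy half of the formula for the Thurston norm of a graph
manifold; compare \cite{EN} and \cite[Lemma 3.1]{Cig}.

\begin{Lem}\label{ball}
If $Y$ has a block decomposition, then each rational point $w\in\Ball(Y)$ can be
written as $w=\sum_{j}a_{j}\chi_{j}PD[l_{j}]$ with $a_{j}\in\Q\cap[-1,1]$.
\end{Lem}

\begin{proof}
Let $\alpha\in H_{2}(Y;\Z)$ and $n_{j}=PD[l_{j}](\alpha)$. Choose a smooth map
$u\colon Y\to\Sone$ dual to $\alpha$ which, on each collar, is linear on $\T$ and
independent of $t$. On $B_{j}$ put
\[
u_{j}(x,\theta)=u(x,0)+n_{j}\theta .
\]
The difference $u-u_{j}$ has degree zero on fibers, and vanishes on the connected
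set formed by $\Sigma_{j}\times\{0\}$ and the half collars in $B_{j}$. So it lifts
to a real function vanishing on that set, and $u$ is homotopic to $u_{j}$ relative
to the collars. We may therefore assume that $u=u_{j}$ on every block.

A regular level set $S$ of $u$ represents $\alpha$. If $n_{j}\ne0$, then
$S\cap B_{j}$ is an $|n_{j}|$-sheeted cover of $\Sigma_{j}$. If $n_{j}=0$, it
consists of annuli and tori. These pieces have nonpositive Euler characteristic
and are glued along circles, so $S$ contains no sphere. Hence
\[
|w(\alpha)|\le\|\alpha\|_{\mathrm{Th}}\le-\chi(S)
=\sum_{j}\bigl|\chi_{j}PD[l_{j}](\alpha)\bigr| .
\]
By homogeneity and continuity, the inequality between the outer terms holds for
all real $\alpha$. The last sum is the maximum of $z(\alpha)$ over the compact
convex set $Z=\{\sum_{j}a_{j}\chi_{j}PD[l_{j}] : |a_{j}|\le1\}$. No hyperplane
separates $w$ from $Z$, so $w\in Z$. The coefficient vectors $(a_{j})$ that give
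$w$ form a nonempty compact polytope defined over $\Q$, and any of its vertices is
rational.
\end{proof}

\subsection{Foliations}
A nowhere zero smooth $1$-form $\omega$ with $\omega\wedge d\omega=0$ defines a
cooriented smooth foliation $\F$ with $T\F=\ker\omega$. The coorientation and the
orientation of $Y$ orient $T\F$, and $e(\F)$ is the Euler class of this bundle. It
is Poincar\'e dual to the oriented zero set of any section transverse to zero.

The foliation is \emph{taut} if each leaf meets a closed transversal. Call a
piecewise smooth path \emph{positive} if $\omega>0$ on its velocity vectors. This
is an open convex condition, so a positive loop can be smoothed at its corners and
perturbed to an embedded closed transversal.

\section{Taut foliations on unions of blocks}\label{spin}

The \emph{dual graph} of a block decomposition has a vertex for each block and an
edge for each torus. Coorienting the tori directs the edges. A directed graph is
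\emph{strongly connected} if each vertex can be reached from every other by a
directed path.

\begin{Lem}\label{foliation}
Let $Y$ have a block decomposition whose tori are cooriented so that the dual
graph is strongly connected. Then for any signs $\epsilon_{j}\in\{\pm1\}$ there is
a cooriented smooth taut foliation $\F$ on $Y$ with
\[
e(\F)=\sum_{j}\epsilon_{j}\chi_{j}PD[l_{j}].
\]
\end{Lem}

\begin{proof}
Reversing the orientations of both factors of $B_{j}$ replaces $l_{j}$ by
$-l_{j}$, so we may assume that every $\epsilon_{j}$ is $1$. In each collar, let
$t$ increase in the direction of the coorientation. Choose a smooth function
$f\colon[-1,1]\to[0,1]$ that equals $1$ near $\pm1$ and vanishes only at $0$,
where it vanishes to infinite order. On $B_{j}$ define
\[
\omega=\begin{cases}
d\theta_{j} & \text{outside the collars},\\
f(t)\,d\theta_{j}+(1-f(t))\,dt & \text{on the half collars}.
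\end{cases}
\]
Since $f$ is flat at $0$, this is a smooth form on $Y$. It is nowhere zero. On a
half collar $d\omega=f'(t)\,dt\wedge d\theta_{j}$, so $\omega\wedge d\omega=0$
everywhere. Let $\F$ be the foliation it defines. The tori of $\mathcal{T}$ are
leaves of $\F$.

\smallskip
\emph{Tautness.} In the interior of $B_{j}$, the form $\omega$ is invariant under
rotation of the fibers, and $\omega(\partial_{\theta_{j}})>0$. So the fibers there
are closed transversals, and they meet every leaf not in $\mathcal{T}$. Moreover,
any two interior points of $B_{j}$ are joined by a positive path. Indeed, join
them by any smooth path $(x(s),\theta(s))$, $0\le s\le1$, in the interior, and
replace $\theta(s)$ by $\theta(s)+Ks$ for a large integer $K$.

Each $T\in\mathcal{T}$ is crossed by a short positive arc in the $t$-direction.
By strong connectivity, the edge of $T$ lies on a directed cycle. Take such an arc
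for each edge of the cycle, and join consecutive arcs by positive paths inside the
blocks. The result is a positive loop crossing $T$. Hence $\F$ is taut.

\smallskip
\emph{The Euler class.} Choose a vector field on $\Sigma_{j}$ that has
nondegenerate zeros and equals $\partial_{\varphi}$ on the collar annuli. By the
Poincar\'e--Hopf theorem, its indices add up to $\chi_{j}$. Outside the collars
$T\F=T\Sigma_{j}$ as oriented bundles, so these vector fields define a section of
$T\F$ there.

On a collar, $\omega$ is invariant under translations of $\T$, so $T\F$ is pulled
back from a trivial bundle over $[-1,1]$. At each end of the collar the section is
translation invariant, so it is a constant nonzero vector in this trivialization.
Since $\R^{2}\setminus\{0\}$ is connected, the section extends across the collar
without zeros. Its zero set in $Y$ thus consists of the fibers over the zeros of
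the vector fields, counted with their indices. This set has homology class
$\sum_{j}\chi_{j}[l_{j}]$.
\end{proof}

\section{Proof of the main theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{pullback}, we may replace $Y$ by the cover in Lemma \ref{cover} and $w$
by its pullback. By Lemma \ref{ball},
\[
w=\sum_{i}a_{i}\chi_{i}PD[l_{i}],\qquad a_{i}\in\Q\cap[-1,1].
\]
If there is a single block with annular base, then $w=0$ and the dual graph is a
loop, so Lemma \ref{foliation} applies to $Y$ itself. Assume from now on that
every $\Sigma_{i}$ has positive genus. Choose $d\ge2$ so that all the numbers
\[
k_{i}=\frac{d(1+a_{i})}{2}\in[0,d]
\]
are integers.

\smallskip
\emph{The cover.} Choose a nonseparating simple closed curve $c_{i}$ in the
interior of each $\Sigma_{i}$, and coorient the tori $V_{i}=c_{i}\times\Sone$. Cut
$Y$ along all the $V_{i}$; the result is connected. Take $d$ copies of it, indexed
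by $r\in\Z/d$, and glue them so that crossing any $V_{i}$ in the positive
direction leads from copy $r$ to copy $r+1$. This is a $d$-fold cyclic cover
$\pi\colon\tilde Y\to Y$.

The lifts of the $V_{i}$ and of the tori of $\mathcal{T}$ form a block
decomposition of $\tilde Y$. The preimage of $B_{i}$ is a connected product
$\tilde\Sigma_{i}\times\Sone$, divided by the lifts of $V_{i}$ into a cycle of $d$
blocks. Call it the $i$th \emph{necklace}. The base of each of these blocks is
$\Sigma_{i}$ cut along $c_{i}$, which has Euler characteristic $\chi_{i}$. All
fibers in the necklace are homologous to a single fiber $\tilde l_{i}$. Since
$\pi^{-1}(l_{i})$ consists of $d$ of them,
\[
\pi^{*}PD[l_{i}]=d\cdot PD[\tilde l_{i}].
\]

\emph{The coorientations.} Give the lifts of $V_{i}$ the lifted coorientation, so
that each necklace is a directed cycle in the dual graph. Each $T\in\mathcal{T}$
has $d\ge2$ lifts. Coorient one of them by lifting a coorientation of $T$, and the
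others by lifting the opposite one. Whenever $B_{i}$ and $B_{j}$ are adjacent in
$Y$, there are then edges in both directions between their necklaces. Since $Y$ is
connected, the dual graph of $\tilde Y$ is strongly connected.

\smallskip
\emph{The signs.} In the $i$th necklace, give the sign $+1$ to $k_{i}$ blocks and
the sign $-1$ to the other $d-k_{i}$. Lemma \ref{foliation} yields a cooriented
smooth taut foliation $\F$ on $\tilde Y$ whose real Euler class is
\[
e(\F)=\sum_{i}(2k_{i}-d)\,\chi_{i}PD[\tilde l_{i}]
=\sum_{i}a_{i}\chi_{i}\,d\cdot PD[\tilde l_{i}]=\pi^{*}w .\qedhere
\]
\end{proof}

\end{document}
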